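\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{\varprojlim}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Infinite-dimensional images of pro-nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a homomorphic image of an inverse limit of nilpotent, not necessarily associative, algebras over a field $k$. Bergman proved that $B$ is nilpotent if it is finite-dimensional. It is shown here that finite generation suffices when $B$ is a Lie algebra, an alternative algebra, or a Jordan algebra of characteristic not $2$, and that dimension less than $\card(k)^{\aleph_0}$ suffices when $B$ is associative. With no identities assumed, every chief factor of a countable-dimensional $B$ has zero multiplication.

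The proofs rest on a characterization of the possible algebras $B$ by the solvability of certain infinite systems of equations.

The associative bound is optimal for every field: in dimension $\card(k)^{\aleph_0}$ there is a simple associative example. Other examples show that a countable-dimensional $B$ can be a non-nilpotent Lie algebra or a nonzero idempotent algebra, and that, over countable fields, finite generation without identities does not give nilpotence. This answers Bergman's questions on countable-dimensional, idempotent and simple images.
\end{abstract}
\maketitle

\section{Definitions and conventions.}\label{S.defs}

We fix a field $k$, and put $\kappa=\card(k)^{\aleph_0}$. By the Erd\H{o}s--Kaplansky theorem \cite[Chapter~IX]{Jac}, $\kappa$ is the dimension of $k^{\N}$. Algebras are $k$-algebras, with neither associativity nor a unit assumed. ``Countable'' includes ``finite''.

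For an algebra $B$, the left and right multiplications by $a\in B$ are written $l_a$ and $r_a$. They generate a nonunital associative algebra $M(B)$ of operators, and we put $M^1(B)=k\cdot1+M(B)$. We write $B^n$ for the ideal spanned by all products of $n$ or more elements, and $B^\omega$ for $\bigcap_nB^n$. The algebra $B$ is \emph{nilpotent} if some $B^n$ is zero, and \emph{pro-nilpotent} if it is an inverse limit of nilpotent algebras. Homomorphisms are never assumed continuous. A \emph{chief factor} of $B$ is a minimal nonzero ideal of a homomorphic image of $B$. A \emph{simple} algebra is required to have nonzero multiplication.

A \emph{monomial over $B$} is a formal bracketed product of one or more factors, each an indeterminate or an element of $B$. Its \emph{length} is the number of factors. A \emph{polynomial} is a finite $k$-linear combination of monomials, and is called \emph{contracting} if none of its monomials is a lone indeterminate. A \emph{contracting system} is a family of equations
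\begin{equation}\label{d.system}
\xi_i\ =\ f_i\qquad(i\in I),
\end{equation}
one for each indeterminate, where the $f_i$ are contracting polynomials in the $\xi_j$ $(j\in I)$. For instance, $\xi=b+u\,\xi$ can be read as such a system when $b\in B$ and $u\in M(B)$. We say that $B$ has the \emph{fixed-point property} if every contracting system over $B$ has a solution in $B$. This property passes to homomorphic images.

\section{Preview of the results and their proofs.}\label{S.preview}

Let $B$ be a homomorphic image of a pro-nilpotent algebra. Bergman \cite[Theorem~10]{B1} showed that $1+u$ acts surjectively for every square matrix $u$ over $M(B)$, and that $B$ is nilpotent if it is finite-dimensional. (Over a commutative base ring, his hypothesis is finite length.) He asked whether countable dimension is enough, and whether $B$ can be nonzero and idempotent, or simple, in particular in the associative case \cite[Questions~26 and~23]{B1}.

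His surjectivity statement says that \emph{finite linear} contracting systems can be solved in $B$. We shall see that \emph{all} contracting systems can be solved, and that this characterizes the algebras $B$. Infinite systems then give a way of prescribing the values of infinitely many linear functionals on one element. That is impossible when $\dim B<\kappa$, and two descending chain conditions result. For associative $B$, they force nilpotence.

Without associativity, the main difficulty is to exclude chief factors with nonzero multiplication. From such a factor we extract an algebra $W$ whose nonzero multiplication operators are all surjective. If $W$ has countable dimension, a form of Newton interpolation produces an infinitely nested equation over $W$, whose $n$th stage excludes all solutions in the span of the first $n$ basis vectors. This contradicts the fixed-point property. The study of finitely generated $B$ is thereby reduced to that of simple bimodules over finite-dimensional nilpotent algebras.

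These results are collected in Theorem~\ref{T.main}. The examples of \S\S\ref{S.eg}--\ref{S.idpt} mark their limits.

\section{Related literature, and sources of ideas.}\label{S.lit}

Continuity of homomorphisms from pro-nilpotent to finite-dimensional algebras is studied in \cite{B2}, and images of small dimension of direct products in \cite{BN}. A group-theoretic relative of our result on finitely generated images is the theorem of Nikolov and Segal \cite{NS} that finitely generated abstract quotients of compact groups are finite.

Unique solvability of finite nonsingular systems in nilpotent algebras is part of the implicit function theorem of Bahturin and Olshanskii \cite{BO}. Klyachko, Mikheenko and Olshanskii \cite{KMO} deduce nilpotence of a finitely generated \emph{solvable} Lie algebra from the existence of solutions to nonsingular equations. The last step of our treatment of Lie algebras is of the same kind as their argument, and no novelty is claimed for the solvable case. Our point is that no solvability hypothesis is needed.

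Lemma~\ref{L.linear} is modeled on the stability lemma of automatic continuity theory \cite{JS}. Infinite nonlinear systems were used to study discontinuous homomorphisms by Dixon and Esterle \cite{DE}. Example~\ref{E.simple} builds on the relation $y=xyz$ of \cite[Example~11]{B1}, and on the construction of S\c{a}siada and Cohn \cite{SC}, in which a simple algebra occurs as an ideal of a homomorphic image. The algebra of \S\ref{S.idpt} is built in the manner of a Fra\"{\i}ss\'e limit, using a linear version of an embedding device of Engeler \cite{E}.

\section{The fixed-point property.}\label{S.fp}

\begin{proposition}\label{P.fp}
For an algebra $B$, the following are equivalent.

\textup{(a)} $B$ is a homomorphic image of a pro-nilpotent algebra.

\textup{(b)} $B$ has the fixed-point property.

\textup{(c)} Every countable contracting system over $B$ whose monomials have length at most $2$ has a solution in $B$.
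\end{proposition}

\begin{proof}
(a)$\implies$(b). Over a nilpotent algebra $N$, the right sides of \eqref{d.system} define a map $T$ from $I$-tuples to $I$-tuples. If two tuples agree modulo $N^n$, their images agree modulo $N^{n+1}$. So some iterate of $T$ is constant, and $T$ has exactly one fixed point. A system over an inverse limit $A$ of nilpotent algebras $A_j$ therefore has a unique solution in each $A_j$. By uniqueness these are compatible, and give a solution in $A$. Now pass to the image $B$.

(b)$\implies$(c) is trivial.

(c)$\implies$(a). We first remove the countability restriction in (c). Call $J\subseteq I$ closed if the $f_i$ with $i\in J$ involve only indeterminates indexed by $J$. By Zorn's lemma there is a maximal solution defined on a closed set $J$. Every index lies in a countable closed set $J'$. After substitution of the known values, (c) applies to the equations indexed by $J'\setminus J$. Hence $J=I$.

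Let $F_1=B$ and $F_n=\bigoplus_{i+j=n}F_i\otimes F_j$ be the homogeneous components of the free nonassociative algebra on the vector space $B$. The algebra $A=\prod_nF_n$ is pro-nilpotent. Its multiplication map $A\otimes A\to A$ is injective, since over a field the natural map
\[
\Big(\prod\nolimits_iF_i\Big)\otimes\Big(\prod\nolimits_jF_j\Big)\ \longrightarrow\ \prod\nolimits_{i,j}F_i\otimes F_j
\]
is injective. Choose a basis $(e_i)$ of $A$ containing bases of $A^2$ and of $F_1$. Each $e_i\in A^2$ is the image of a unique tensor $t_i=\sum\alpha_{ijl}\,e_j\otimes e_l$, and these tensors form a basis of $A\otimes A$. Impose the equation $\xi_i=\sum\alpha_{ijl}\,\xi_j\xi_l$ if $e_i\in A^2$, the equation $\xi_i=e_i$ if $e_i\in F_1=B$, and $\xi_i=0$ otherwise. A solution $(x_i)$ defines a linear surjection $h:A\to B$ by $h(e_i)=x_i$. It respects multiplication, as one sees on the basis $(t_i)$.
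\end{proof}

\section{Two chain conditions.}\label{S.chain}

In this section $B$ has the fixed-point property, and $\dim B<\kappa$. In particular there is no linear surjection $B\to k^{\N}$.

\begin{lemma}\label{L.linear}
For any $u_1,u_2,\ldots\in M(B)$, the chain $B\supseteq u_1B\supseteq u_1u_2B\supseteq\cdots$ is eventually constant.
\end{lemma}

\begin{proof}
If not, we may group the factors so that the chain decreases strictly. Choose a linear functional $\varphi_n$ on $B$ which vanishes on $u_1\cdots u_nB$ but not on $u_1\cdots u_{n-1}B$. For any $b_1,b_2,\ldots\in B$, the system $\xi_n=b_n+u_n\xi_{n+1}$ has a solution $(x_n)$, and
\[
\varphi_n(x_1)\ =\ \varphi_n(b_1+u_1b_2+\dots+u_1\cdots u_{n-1}b_n).
\]
Choosing the $b_n$ successively, we can give these scalars any values. So $(\varphi_n):B\to k^{\N}$ is surjective, a contradiction.
\end{proof}

An \emph{expansion} of a monomial is obtained by replacing every indeterminate in it by an expression $\eta\eta'$, $b\eta$ or $\eta b$, where $b\in B$, and all the indeterminates introduced are new and distinct.

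\begin{lemma}\label{L.tree}
Let $p_1=\xi$, and let $p_{n+1}$ be an expansion of $p_n$ for each $n$. Then some $p_n$ takes all its values in $B^\omega$.
\end{lemma}

\begin{proof}
Suppose not. Starting with $n_1=1$, choose $m_j$ such that $p_{n_j}$ has a value outside $B^{m_j}$. Choose a functional $\varphi_j$ which is nonzero on that value and vanishes on $B^{m_j}$, and put $n_{j+1}=n_j+m_j$. Then $p_{n_{j+1}}$ arises from $p_{n_j}$ on replacing each indeterminate $\eta$ by a monomial $g_\eta$ of length $>m_j$, which contains at least one indeterminate. Consider the contracting system
\[
\eta\ =\ b_\eta+g_\eta\qquad(\eta\text{ occurring in some }p_{n_j}),
\]
with constants $b_\eta$ to be chosen.

The first $j-1$ levels of equations express $\xi$ as a polynomial $P_j$ in the indeterminates of $p_{n_j}$. It is affine in each of them, and its part involving all of them is $p_{n_j}$. So whatever the earlier constants, the function $\varphi_j\circ P_j$ is nonconstant. Being affine in each argument, it takes all values in $k$. In a solution, each $g_\eta$ of level $j$ has its value in the ideal $B^{m_j}$, so the value $x$ of $\xi$ satisfies $\varphi_j(x)=\varphi_j(P_j((b_\eta)))$. Choosing the constants level by level, we again find that $(\varphi_j):B\to k^{\N}$ is surjective.
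\end{proof}

\begin{corollary}\label{C.powers}
If $B$ is associative or finitely generated, then $B^n=B^\omega$ for some $n$.
\end{corollary}

\begin{proof}
In the associative case, always expand by $\eta\eta'$. The values of $p_n$ then span $B^{2^{n-1}}$, and Lemma~\ref{L.tree} applies.

Suppose $B$ is finitely generated and $B^n\neq B^\omega$ for all $n$. Call a monomial \emph{persistent} if, for every $N$, it takes a value outside $B^\omega$ at some arguments which are all products of at least $N$ generators. Thus $\xi$ is persistent. Given a persistent $p$, take such tuples of arguments for $N=1,2,\dots$, and split each argument, as a formal product, into its two factors. There are only finitely many formal products of each length. So on a subsequence, each factor either is constant or has length tending to infinity, and the latter holds for at least one factor of each argument. Replacing the growing factors by indeterminates gives a persistent expansion of $p$. Iteration contradicts Lemma~\ref{L.tree}.
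\end{proof}

\section{Algebras with surjective multiplication operators.}\label{S.surj}

In the next two lemmas, $W$ is a nonzero algebra such that
\begin{equation}\label{d.W}
\begin{gathered}
\text{every element of $M(W)$ is zero or surjective, and}\\
l_w=r_w=0\ \text{ only for }\ w=0.
\end{gathered}
\end{equation}
Such a $W$ is simple. Let $\Gamma$ be its centroid, the ring of linear maps $W\to W$ commuting with $M(W)$. It is a division ring by Schur's lemma. It is commutative because $W=WW$ and $\gamma\gamma'(ab)=(\gamma a)(\gamma'b)=\gamma'\gamma(ab)$. Thus $W$ is an algebra over the field $\Gamma$.

Call a polynomial $f(\xi;\eta)$ over $W$, where $\eta=(\eta_1,\dots,\eta_m)$, \emph{admissible} if it is contracting and no $\eta_i$ occurs twice in any monomial. When all arguments except one $\eta_i$ are fixed, $f$ becomes a constant plus an element of $M(W)$. Consequently
\begin{equation}\label{d.const}
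\text{for each $x\in W$, the function $f(x;-)$ is constant or surjective.}
\end{equation}

\begin{lemma}\label{L.guard}
For every finite-dimensional $\Gamma$-subspace $V\subseteq W$, there is an admissible polynomial $G_V(\xi;\eta)$ such that $G_V(x;-)$ is zero for $x\in V$ and surjective for $x\notin V$.
\end{lemma}

\begin{proof}
We use induction on $\dim_\Gamma V$, and arrange that every monomial contains $\xi$ exactly once and contains some $\eta_i$. For $V=0$, take $\xi\eta_1+\eta_2\xi$.

Suppose $G=G_V$ is given and $e\notin V$. Consider the nine polynomials
\begin{equation}\label{d.nine}
\big(\theta\,G(e;\eta)\big)\big(\theta'G(\xi;\eta')\big)\ -\ \big(\theta\,G(\xi;\eta)\big)\big(\theta'G(e;\eta')\big),
\end{equation}
where $\theta\in\{1,l_\zeta,r_\zeta\}$ and $\theta'\in\{1,l_{\zeta'},r_{\zeta'}\}$. Give each of the nine its own indeterminates $\eta,\eta',\zeta,\zeta'$, and let $G'$ be their sum. It has the required form, and $G'(x;-)$ is zero exactly when all nine summands are zero at $\xi=x$. By \eqref{d.const}, it suffices to show that this happens exactly for $x\in V+\Gamma e$.

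If $x\in V+\gamma e$, then $G(x;-)=\gamma\,G(e;-)$, and \eqref{d.nine} vanishes.

Conversely, suppose \eqref{d.nine} always vanishes at $x$. Let $\Lambda\subseteq W\times W$ be the $k$-span of the pairs $(G(e;y),G(x;y))$, and put $\Lambda'=\Lambda+W\Lambda+\Lambda W$, with $W$ acting on both components. Our assumption says that
\[
a\,c'\ =\ a'c\qquad\text{for all }(a,a'),\,(c,c')\in\Lambda'.
\]
The first projection of $\Lambda$ is all of $W$. So if $(0,a')\in\Lambda'$, then $a'W=0$ and, on interchanging the two pairs, $Wa'=0$. Hence $a'=0$. It follows that $\Lambda'=\Lambda$, and that this is the graph of a linear map $\gamma:W\to W$ commuting with all multiplications. Thus $\gamma\in\Gamma$ and $G(x-\gamma e;-)=0$, which gives $x-\gamma e\in V$.
\end{proof}

\begin{lemma}\label{L.generic}
Suppose $\dim_\Gamma W$ is infinite. Let $V$ be a $\Gamma$-subspace of finite dimension $d$, and $f(\xi;\eta)$ an admissible polynomial. If for each $x\in V$ there is a tuple $y$ with $f(x;y)\neq x$, then one tuple $y$ does this for all $x\in V$.
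\end{lemma}

\begin{proof}
By induction on the number $m$ of the $\eta_i$, it suffices to choose $y_1$ so that the function $f(x;y_1,-)-x$ of the other $m-1$ arguments is nonzero for every $x\in V$. Write this function as $T_x(y_1)-g_x$, with $T_x$ a $\Gamma$-linear map into the space of $W$-valued functions. If $T_x=0$, then $g_x\neq0$ by hypothesis, and every $y_1$ will do. On the set $X$ of remaining $x\in V$, the map $T_x$ has infinite rank, since a suitable evaluation turns it into a nonzero element of $M(W)$.

Restrict $y_1$ to a finite-dimensional subspace $Y\cong\Gamma^s$ of $W$, and apply finitely many linear functionals to the function space. Then $T_x$ and $g_x$ become a matrix $T(x)$ and a vector $g(x)$, with entries polynomial in $x\in\Gamma^d$. As these choices vary, the sets $\{x\in X\mid\operatorname{rank}T(x)\leq d\}$ form a downward directed family of Zariski-closed subsets of $X$ with empty intersection. Since $X$ is Noetherian, one of them is empty. Fix that choice. We need $y_1\in\Gamma^s$ with $T(x)y_1\neq g(x)$ for all $x\in X$.

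If $\Gamma$ is finite, of order $q$, then at most $q^d\,q^{s-d-1}$ vectors $y_1$ fail. If $\Gamma$ is infinite, consider, over its algebraic closure, the variety of pairs $(x,y_1)$ with $\operatorname{rank}T(x)>d$ and $T(x)y_1=g(x)$. Its dimension is at most $d+(s-d-1)<s$. So its second projection lies in a hypersurface, and this cannot contain $\Gamma^s$.
\end{proof}

\begin{proposition}\label{P.noW}
Let $W$ be a countable-dimensional algebra with $WW\neq0$, such that every element of $M(W)$ is zero or surjective. Then $W$ does not have the fixed-point property.
\end{proposition}

\begin{proof}
Divide by the proper ideal $\{w\mid l_w=r_w=0\}$. Each element outside it has a surjective left or right multiplication, so the quotient satisfies \eqref{d.W}. We may therefore assume \eqref{d.W}.

If $\dim_\Gamma W$ is finite, a nonzero element of the $\Gamma$-algebra $M(W)$ is invertible. By the Cayley--Hamilton theorem, some $t\in M(W)$ is then the identity map, and $\xi=w+t\,\xi$ has no solution for $w\neq0$.

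Otherwise, let $e_1,e_2,\dots$ be a $\Gamma$-basis, and $V_n$ the span of its first $n$ members. We construct admissible polynomials $f_n$ such that
\begin{equation}\label{d.fn}
\begin{gathered}
f_n(x;-)\text{ omits the value $x$ if }x\in V_n,\\
f_n(x;-)\text{ is surjective if }x\notin V_n.
\end{gathered}
\end{equation}
Start with $f_0=e_1+G_{V_0}$. Given $f_n(\xi;\eta)$, Lemma~\ref{L.generic} provides a tuple $c$ with $f_n(x;c)\neq x$ for all $x\in V_{n+1}$. Obtain $f_{n+1}$ from $f_n$ by the substitutions
\begin{equation}\label{d.subst}
\eta_i\ =\ c_i+G_{V_{n+1}}(\xi;\zeta^{(i)}),
\end{equation}
where the $\zeta^{(i)}$ are disjoint tuples of new indeterminates. At $x\in V_{n+1}$ the right sides are constantly $c_i$. At any other $x$ they can take arbitrary values independently. This gives \eqref{d.fn} for $n+1$.

The equation $\xi=f_0$ and the equations \eqref{d.subst} of all stages form a contracting system. In a solution, the value $x$ of $\xi$ would be a value of $f_n(x;-)$ for every $n$. Since $x$ lies in some $V_n$, there is no solution.
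\end{proof}

\section{The main theorem.}\label{S.main}

In the following statement, the pro-nilpotent algebra need not satisfy any of the conditions imposed on $B$.

\begin{theorem}\label{T.main}
Let $B$ be a homomorphic image of a pro-nilpotent algebra over the field $k$.

\textup{(i)} $B$ has the fixed-point property. Conversely, every algebra with that property is such an image.

\textup{(ii)} If $B$ is countable-dimensional, every chief factor of $B$ has zero multiplication. In particular, $B$ is not simple.

\textup{(iii)} If $B$ is finitely generated, then either $B$ is nilpotent, or it has an infinite-dimensional chief factor with zero multiplication.

\textup{(iv)} If $B$ is finitely generated, and is a Lie algebra, an alternative algebra, or a Jordan algebra with $\operatorname{char}k\neq2$, then $B$ is nilpotent.

\textup{(v)} If $B$ is associative and $\dim B<\card(k)^{\aleph_0}$, then $B$ is nilpotent.
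\end{theorem}

\begin{proof}
(i) is Proposition~\ref{P.fp}.

(ii). After passing to a quotient, suppose $I$ is a minimal nonzero ideal with $II\neq0$. Thus $M^1(B)a=I$ for all nonzero $a\in I$. Begin with an operator $u=l_a$, where $a\in I$ and $aI\neq0$. As long as some $v\in M(B)$ has $uvI\neq0$ and $uvB\neq uB$, replace $u$ by $uv$. By Lemma~\ref{L.linear} this process stops. We obtain $u\in M(B)$ with $uI\neq0$ and $W=uB\subseteq I$, such that
\begin{equation}\label{d.minimal}
v\in M(B),\ \ uvI\neq0\quad\implies\quad uvB=W.
\end{equation}

The subspaces $\rho W$ $(\rho\in M^1(B))$ span $I$, so there are $\rho,\rho'$ with $(\rho W)(\rho'W)\neq0$. A nonzero element of this product generates $I$ as an ideal. Hence for some $\sigma\in M^1(B)$, the operation
\[
w*w'\ =\ u\sigma\big((\rho w)(\rho'w')\big)
\]
is not identically zero on $W$. Applying \eqref{d.minimal} to a suitable $v=\sigma\,l_{\rho w}$, which maps $B$ into $I$, we also find $W=uI$.

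Every multiplication operator of $(W,*)$ is the restriction of some $uv$ with $v\in M(B)$. Its image is $uvuI=uvuB$, which is $0$ or $W$ by \eqref{d.minimal}. Further, the formula for $*$ turns a contracting system over $(W,*)$ into a contracting system over $B$. All right sides take values in $W$, so any solution in $B$ lies in $W$. Thus $(W,*)$ has the fixed-point property, contrary to Proposition~\ref{P.noW}.

(iii). Suppose $B$ is finitely generated and not nilpotent. By Corollary~\ref{C.powers}, $S=B^n=B^\omega$ for some $n$. Here $S\neq0$, and $B/S$ is finite-dimensional. Choose a finite-dimensional subspace $C$ containing the generators, with $C+S=B$. If $S'$ is the ideal generated by $(C+CC)\cap S$, then $C+S'$ is a subalgebra, hence all of $B$, and so $S'=S$. Thus $S$ is finitely generated as an ideal, and among the ideals of $B$ properly contained in $S$ there is a maximal one. Dividing by it, we may assume that
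\begin{equation}\label{d.S}
S=B^n=B^\omega\text{ is a minimal nonzero ideal of finite codimension.}
\end{equation}
By (ii), $SS=0$. Since $B$ is still not nilpotent, it is infinite-dimensional by \cite[Theorem~10(iii)]{B1}, and so is $S$.

(iv). We show that the situation just reached is impossible in these varieties. The operators $l_a$ and $r_a$ on $S$ depend only on the class of $a$ in $B/S$. Let $d=\dim B/S$. Since $S$ is an infinite-dimensional minimal ideal, these operators must generate an infinite-dimensional algebra.

In the alternative and Jordan cases they do not, by the following classical calculations. An alternative algebra satisfies
\[
l_a^2=l_{a^2},\qquad r_a^2=r_{a^2},\qquad r_bl_a=l_ar_b+l_al_b-l_{ab}.
\]
By the first two identities and their linearizations, the unital algebras $\mathcal L$ and $\mathcal R$ generated by the left and by the right multiplications on $S$ have dimension at most $2^d$. By the third, $\mathcal{LR}$ is an algebra. A Jordan algebra satisfies
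\[
l_al_bl_c+l_cl_bl_a\ =\ l_{ab}l_c+l_{bc}l_a+l_{ca}l_b-l_{(ac)b}.
\]
So modulo shorter products, a product of operators $l_a$ is alternating in the factors in odd positions. Products of length at most $2d$ therefore span.

In the Lie case, $S$ is a nontrivial simple module over the finite-dimensional nilpotent Lie algebra $B/S$. The Lie algebra of operators induced on $S$ has nonzero center, so some $l_z$ induces a nonzero module endomorphism of $S$. This is invertible by Schur's lemma. By Quillen's lemma \cite{Q}, every endomorphism of a simple module over a finite-dimensional Lie algebra is algebraic over the base field. Hence $p(l_z)$ is the identity on $S$ for some polynomial $p$ without constant term. The operator $t=p(l_z)^n\in M(B)$ maps $B$ into $S$ and fixes $S$ pointwise. For $0\neq s\in S$, a solution of $\xi=s+t\,\xi$ would lie in $S$ and give $s=0$. This contradicts (i).

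(v). By Corollary~\ref{C.powers}, $D=B^\omega$ is a power of $B$, and $BD=D$. Suppose $D\neq0$. We can then choose $b_1,b_2,\dots$ successively so that $b_1\cdots b_nD\neq0$ for all $n$. By Lemma~\ref{L.linear}, $b_1\cdots b_nB=b_1\cdots b_{n+1}B$ for some $n$. So the nonzero element $c=b_1\cdots b_{n+1}$ satisfies $c=cz$ for some $z\in B$. By (i) there is $w$ with $w=z+zw$. Then $cw=c+cw$, a contradiction.
\end{proof}

Other base rings can be reached from this theorem. The implication (a)$\implies$(b) of Proposition~\ref{P.fp} holds over any commutative ring, so the theorem applies to $B/\mathfrak mB$ for each maximal ideal $\mathfrak m$. If $B$ is annihilated by a product $\mathfrak m_1\cdots\mathfrak m_r$ and all the $B/\mathfrak m_iB$ are nilpotent, then $M(B)$ is nilpotent, and hence so is $B$ by \cite[Lemma~1]{B1}. Thus (iv) holds over every commutative Artinian ring, with $2$ invertible in the Jordan case.

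\section{Counterexamples.}\label{S.eg}

The bound in Theorem~\ref{T.main}(v) is attained by $t\,k[[t]]$. In fact, much worse behavior appears at that same dimension.

\begin{example}\label{E.simple}
Over every field, some pro-nilpotent associative algebra has a simple homomorphic image of dimension $\kappa$.
\end{example}

\begin{proof}[Construction and proof]
For a set $X$, let $A(X)$ be the pro-nilpotent algebra of formal series in noncommuting associative variables $X$, having zero constant term and finitely many terms of each degree. Define sets $X_\alpha$ $(\alpha\leq\omega_1)$ by starting with $X_0=\{y\}$, taking unions at limit ordinals, and adjoining to $X_\alpha$ two new variables $x_{a,\alpha}$ and $z_{a,\alpha}$ for each $a\in A(X_\alpha)$. Put $A=A(X_{\omega_1})$. Then $\card(A)\leq\kappa$. Each element of $A$ involves only countably many variables, so lies in some $A(X_\alpha)$ with $\alpha<\omega_1$.

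Let $K_0$ be the ideal generated by all the elements $a-x_{a,\alpha}\,y\,z_{a,\alpha}$. We shall prove $y\notin K_0$. Granting this, take an ideal $K\supseteq K_0$ maximal with $y\notin K$. Every nonzero ideal of $A/K$ contains $y$, and every element of $A/K$ has the form $xyz$. So $A/K$ is simple, and its dimension is $\kappa$ by Theorem~\ref{T.main}(v).

Take finitely many of the generators of $K_0$, say $g_i=a_i-x_iyz_i$ $(1\leq i\leq m)$, in order of nondecreasing $\alpha$. Then $x_i$ and $z_i$ do not occur in $a_i$ or in $g_1,\dots,g_{i-1}$. We claim that for each $i\leq m$ and $\varepsilon>0$, the variables can be made to act by strictly triangular matrices on a finite-dimensional space $V\neq0$ so that
\begin{equation}\label{d.rank}
\dim\ker y\leq\varepsilon\dim V,\qquad\operatorname{rank}g_j\leq\varepsilon\dim V\quad(j\leq i).
\end{equation}
Such an action extends to $A$, since long words act as zero. For $i=0$, use a large nilpotent Jordan block for $y$, and zero for the other variables.

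Suppose $V$ satisfies \eqref{d.rank} for $i-1$, and write $a,x,z$ for $a_i,x_i,z_i$. Choose an operator $y'$ on $V$ with $\operatorname{rank}(1-y'y)\leq\varepsilon\dim V$. Let $V'=V_1\oplus\dots\oplus V_N$, where each $V_j$ is a copy of $V^{\otimes N}$. For an operator $t$ on $V$, write $t_{(j)}$ for its action on the $j$th tensor factor. Let every variable $t$ other than $x$ and $z$ act on $V_j$ as $t_{(j)}$. For $j<N$, let
\[
z:V_j\to V_{j+1}\ \text{ be the identity},\qquad x:V_{j+1}\to V_j\ \text{ be }\ a_{(j)}\,y'_{(j+1)},
\]
and put $zV_N=xV_1=0$.

Let $e_1,e_2,\dots$ be a basis of $V$ on which the variables lower indices. Give the vector $e_{s_1}\otimes\dots\otimes e_{s_N}$ of $V_j$ the weight $(s_1,\dots,s_j,\infty,\dots,\infty)$. Every variable strictly lowers weights in the lexicographic order, so the new action is strictly triangular. The proportions in \eqref{d.rank} for $y,g_1,\dots,g_{i-1}$ are unchanged. On $V_j$ with $j<N$, the element $g_i$ acts as $a_{(j)}(1-y'y)_{(j+1)}$. So its rank on $V'$ is at most $(\varepsilon+1/N)\dim V'$. As $\varepsilon$ and $N$ are arbitrary, the claim follows.

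If $y$ were a sum of $n$ terms $p\,g_i\,q$ with $p,q\in k+A$, then \eqref{d.rank} would give $1-\varepsilon\leq n\varepsilon$ for every $\varepsilon>0$. Hence $y\notin K_0$.
\end{proof}

For Lie algebras, finite generation cannot be weakened to countable dimension.

\begin{example}\label{E.Lie}
Over every field, some pro-nilpotent Lie algebra has a countable-dimensional homomorphic image which is not nilpotent.
\end{example}

\begin{proof}[Construction and proof]
A $k[t]$-module $P$ gives a Lie algebra $kx\oplus P$, with $[P,P]=0$ and $[x,p]=tp$. For $P=k[[t]]$ this is pro-nilpotent. For $Q=k[t,t^{-1}]/k[t]$ it is countable-dimensional, and not nilpotent since $[x,Q]=Q$. Now $k[[t]]$ has uncountable dimension and is not algebraic over $k[t]$; in particular it contains a free $k[t]$-module of infinite rank. Map that submodule onto $Q$. Since $Q$ is divisible, hence injective, the map extends to $k[[t]]$, and it induces the required surjection of Lie algebras.
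\end{proof}

Nor can the identities be omitted from Theorem~\ref{T.main}(iv).

\begin{example}\label{E.fg}
If $k$ is countable, some pro-nilpotent algebra has a $3$-generator homomorphic image which is not nilpotent.
\end{example}

\begin{proof}[Construction and proof]
Let $F=k\langle x,y\rangle$ be the free unital associative algebra. We use two standard facts \cite{C}: submodules of free $F$-modules are free, and $k\langle\langle x,y\rangle\rangle$ embeds in a division ring $D$. Order words by length and then lexicographically. Call a tuple of nonzero elements of $F$ \emph{reduced} if the leading word of no entry is a suffix of that of another. Repeated cancellation of leading terms gives each finitely generated left ideal a reduced generating tuple.

Enumerate all pairs consisting of a reduced tuple $(f_1,\dots,f_r)$ and an arbitrary tuple $(g_1,\dots,g_r)$. For the $n$th pair choose $N_n>N_{n-1}$ exceeding the degrees of the $g_i$, and form the elements $f_i\,xy^{N_n}-g_i$. Let $L$ be the left ideal generated by all of these. Among their leading words none is a suffix of another, so leading terms cannot cancel in a left linear combination. Hence $1\notin L$. The nonzero cyclic module $Z=F/L$ thus has the property that
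\begin{equation}\label{d.div}
z\mapsto(f_1z,\dots,f_rz)\ \text{ is onto, for every reduced tuple }(f_i).
\end{equation}

We claim that every system $z_i=c_i+\sum_ju_{ij}z_j$ $(i\geq1)$ is solvable in $Z$, where $c_i\in Z$, the sums are finite, and the $u_{ij}\in F$ have zero constant term. Let $P$ be the free module on $\xi_1,\xi_2,\dots$, and put $\rho_i=\xi_i-\sum_ju_{ij}\xi_j$. Let $P_n$ and $Q_n$ be spanned by the first $n$ of the $\xi_i$ and of the $\rho_i$ respectively, and put $Q=\bigcup Q_n$. The matrices $1-(u_{ij})_{i,j\leq n}$ are invertible over $D$, so the $\rho_i$ are independent in $D\otimes_FP$. Thus $\rho_i\mapsto c_i$ defines a homomorphism $Q\to Z$, which we must extend to $P$.

The $D$-span of $Q\cap P_n$ is finite-dimensional, so by independence $Q\cap P_n=Q_s\cap P_n$ for some $s$. This is isomorphic to the kernel of the surjection $Q_s\oplus P_n\to Q_s+P_n$, which splits; so it is finitely generated. Its last-coordinate image, the left ideal $\{f\mid f\xi_n\in Q+P_{n-1}\}$, is then finitely generated too. By \eqref{d.div}, every homomorphism $Q+P_{n-1}\to Z$ therefore extends to $Q+P_n$. This proves the claim.

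Let $B=kx\oplus ky\oplus Z$, where $x$ and $y$ multiply $Z$ on the left by the module action and all other products are zero. It is generated by $x$, $y$ and $1+L$, and is not nilpotent since $xZ=Z$. In a countable contracting system over $B$, the constant terms determine the components of the unknowns in $kx\oplus ky$. The equations for their components in $Z$ then have the form just treated. Now apply Proposition~\ref{P.fp}.
\end{proof}

Countability in Theorem~\ref{T.main}(ii) cannot in general be relaxed either, however large the continuum may be.

\begin{example}\label{E.aleph1}
If $k$ is finite, some pro-nilpotent algebra has a simple homomorphic image of dimension $\aleph_1$.
\end{example}

\begin{proof}[Construction and proof]
Let $q>2$ be a power of $\card(k)$, and $L\supseteq k$ an algebraically closed field of cardinality $\aleph_1$. The product $a*b=(ab)^{1/q}$ makes $L$ a simple $k$-algebra. Taking $q$th powers turns a system as in Proposition~\ref{P.fp}(c) into ordinary polynomial equations $\xi_i^q=g_i$ with $\deg g_i\leq2$. The leading monomials $\xi_i^q$ are pairwise coprime, so these equations form a Gr\"obner basis of a proper ideal. The residue field at a maximal ideal containing it has countable dimension over the uncountable algebraically closed field $L$, hence equals $L$. This gives a solution.
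\end{proof}

\section{An idempotent image of countable dimension.}\label{S.idpt}

Theorem~\ref{T.main}(ii) and Examples~\ref{E.Lie} and~\ref{E.fg} suggest that countable-dimensional images might always be solvable. They are not, but the construction needs some preparation.

A \emph{layered space} is a vector space $V$ with a chain $0=V_0\subseteq V_1\subseteq\cdots$ whose union is $V$. Subspaces receive the induced layers, and $V/V_n$ the layers $V_{n+i}/V_n$. A linear map $V\to V'$ is \emph{layered} if it sends each $V_i$ into $V'_i$, and is an \emph{embedding} if $V_i$ is the inverse image of $V'_i$. Choosing complements layer by layer, one gets a layered projection onto any subspace.

A \emph{layered algebra} is an algebra $H$, layered so that $HH_i+H_iH\subseteq H_{i-1}$ for $i\geq1$. Fix a basis of $H$ containing a basis of each layer, and call a finite-dimensional subalgebra spanned by basis elements a \emph{coordinate subalgebra}. Since products lie in lower layers, every finite set lies in a coordinate subalgebra.

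Call a layered algebra $B$ \emph{rich} if, whenever a subalgebra $E\subseteq B$ is embedded in a finite-dimensional layered algebra $J$, there is an algebra embedding $J\to B$ fixing $E$.

\begin{lemma}\label{L.rich}
There is a countable-dimensional rich algebra. If $B$ is rich, so is each $B/B_n$.
\end{lemma}

\begin{proof}
Let $E$ be a finite-dimensional layered algebra, and $P=P(1)\oplus\dots\oplus P(s)$ a finite-dimensional space. Layer $J=E\oplus P$ by $J_m=E_m\oplus\bigoplus_{i\leq m}P(i)$. We construct one finite-dimensional layered algebra $\tilde J\supseteq E$ in which every layered algebra structure on $J$ extending $E$ embeds over $E$.

Recursively, let $\tilde J_m=J_m\oplus\bigoplus_{1\leq i\leq m}L(i)$. Here $L(m)=0$ for $m>s$, while for $m\leq s$, $L(m)$ consists of all pairs $(\lambda,\rho)$ of linear maps $J\to\tilde J_{m-1}$ sending $J_i$ into $\tilde J_{i-1}$ for $1\leq i\leq m$. An element of $\tilde J$ has components $e\in E$ and $p\in P$, and the sum of its other components is a pair of maps $\lambda,\rho:J\to\tilde J$. Define its product with an element having data $e',p',\lambda',\rho'$ to be
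\[
ee'+\lambda(e'+p')+\rho'(e).
\]
This makes $\tilde J$ a layered algebra. Given a structure on $J$, let $\varphi$ fix $E$, and recursively put
\[
\varphi(p)\ =\ p+(\varphi\,l_p,\ \varphi\,r_p)\ \in\ P(m)\oplus L(m)\qquad(p\in P(m)).
\]
Then $\varphi$ is an embedding, and $\varphi(e+p)\varphi(e'+p')=ee'+\varphi(p(e'+p'))+\varphi(ep')$, so it is a homomorphism.

Starting from zero, iterate this construction, using at step $s$ spaces $P(1),\dots,P(s)$ of dimension $s$. The union $B$ is rich. Indeed, given $E\subseteq B$ and an extension $J$, for large $s$ the layered space $J$ embeds over $E$ in the space $E'\oplus P$ of step $s$, with a complement of $E$ going into $P$. Take a layered projection $\pi:E'\oplus P\to J$ with $\pi(E')\subseteq E$. For $a,b\in E'\oplus P$ with components $e,f\in E'$, the formula
\[
ef+(\pi a)(\pi b)-(\pi e)(\pi f)
\]
defines a layered product extending those of $E'$ and $J$. The resulting algebra embeds in $B$ over $E'$.

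For the last assertion, let $\bar E\oplus P$ be a finite-dimensional extension of $\bar E\subseteq B/B_n$. Lift $\bar E$ to a finite-dimensional subalgebra $E\subseteq B$, and raise the layers of $P$ by $n$. Lift the products involving $P$ by a layered linear section $\bar E\to E$, with the same shift. Embed the resulting algebra $E\oplus P$ in $B$, and reduce modulo $B_n$.
\end{proof}

By introducing indeterminates for constants, any system as in Proposition~\ref{P.fp}(c) can be put in the form
\begin{equation}\label{d.quad}
\xi_i=b_i+q_i,\qquad q_i=\sum\nolimits_{j,l}\alpha_{ijl}\,\xi_j\xi_l\qquad(i\geq1,\ b_i\in B,\ \alpha_{ijl}\in k).
\end{equation}
We shall solve this in an extension of $B$, and then bring the solution back.

\begin{lemma}\label{L.extension}
A system \eqref{d.quad} over a layered algebra $B$ has a solution in some layered algebra $B^*$ in which $B$ is embedded.
\end{lemma}

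\begin{proof}
Let $V=B\oplus\bigoplus_ik\xi_i$. Regard the $q_i$ as elements of $V\otimes V$, and let $\mu:B\otimes B\to B$ be multiplication. For a subspace $K\subseteq V$, put $K^\sharp=K\otimes V+V\otimes K$ and
\[
\Phi(K)=\Big\{\mu(t)+\sum c_i(\xi_i-b_i)\ \Big|\ t\in B\otimes B,\ c_i\in k,\ t+\sum c_iq_i\in K^\sharp\Big\}.
\]
Such an element lies in $B$ only if all $c_i$ are zero, and then $t\in(K\cap B)\otimes B+B\otimes(K\cap B)$. Therefore
\begin{equation}\label{d.down}
K\cap B\subseteq B_{n+1}\quad\implies\quad(B_n+\Phi(K))\cap B=B_n.
\end{equation}

A finite sequence $d=(d_1,\dots,d_j)$ of positive integers will represent a proposal to put $\xi_i$ in layer $d_i$. For $n\geq0$ define
\[
K_n^0(d)=0,\qquad K_n^{t+1}(d)=B_n+\operatorname{span}\{\xi_i\mid d_i\leq n\}+\Phi(K_{n+1}^t(d)),
\]
and put $K_n(d)=K_n^j(d)$. These spaces increase with $n$ and $t$. They also increase when $d$ is prolonged or its entries are lowered. If $d+1$ denotes $d$ with $1$ added to each entry, induction on $t$ gives
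\begin{equation}\label{d.shift}
K_n(d)\ \subseteq\ K_{n+1}(d+1).
\end{equation}
Call $d$ \emph{bad} if $K_n(d)\cap B\not\subseteq B_n$ for some $n$.

It suffices to find an infinite sequence with no bad initial segment. For then let $K_n$ be the union of the $K_n(d)$ over its initial segments. We have $\bigcup K_n=V$, $K_n\cap B=B_n$ and $\Phi(K_{n+1})\subseteq K_n$. Put $B^*=V/K_0$, with layers $K_n/K_0$. Since $\Phi(0)\subseteq K_0$, the rule
\[
t+\sum c_iq_i\ \mapsto\ \mu(t)+\sum c_i(\xi_i-b_i)
\]
defines a map from a subspace of $V\otimes V$ to $B^*$. Extend it to $V\otimes V$, layer by layer, so that $K_{n+1}^\sharp$ is sent into $B_n^*$. It vanishes on $K_0^\sharp$, so it induces a layered product on $B^*$. This extends the product of $B$, and the classes of the $\xi_i$ solve \eqref{d.quad}.

Write $m^j$ for the sequence of $j$ entries $m$, and $m^je$ for its concatenation with a sequence $e$. Fixing $j\geq1$, let $U=\operatorname{span}(\xi_1,\dots,\xi_j)$ and $r_m(e)=\dim(U\cap K_{m-1}(m^je))$. We need two facts.

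\smallskip
(A) \emph{For large $m$, the sequence $m^j$ is not bad.}
\smallskip

For $n\geq m$, the space $\tilde K_n^t=K_n^t(m^j)$ does not depend on $m$. We show by induction on $t$ that $\tilde K_n^t\cap B\subseteq B_n$ for large $n$. The spaces $K'_n=B_n+\Phi(\tilde K_{n+1}^t)$ increase, and their union $K'$ contains $B$. For large $n$ we have $K'_n\cap B=B_n$ by \eqref{d.down}, and $U\cap K'\subseteq K'_n$ since $U$ is finite-dimensional. Together these give $(K'_n+U)\cap B=B_n$, which is the inductive step. So for large $m$, no failure occurs with $t\leq j$ and $n\geq m$. By \eqref{d.down}, none occurs with $n<m$ either.

\smallskip
(B) \emph{Always $r_{m+1}(e)\geq r_m(e)$. The inequality is strict if all entries of $e$ are at least $m$, and $(m-1)^je$ is bad while $m^je$ is not.}
\smallskip

By \eqref{d.shift} and monotonicity, $K_{m-1}(m^je)\subseteq K_m((m+1)^je)$, which gives the inequality. Under the further hypotheses, passing from $m^je$ to $(m-1)^je$ changes nothing at levels $n\geq m$, and adds $U$ at level $m-1$. By \eqref{d.down}, a failure must occur at that level. So $u-c\in K_{m-1}(m^je)$ for some $u\in U$ and $c\in B\setminus B_{m-1}$. As $m^je$ is not bad, we have $u\notin K_{m-1}(m^je)$ and $c\in K_m(m^je)\cap B=B_m$. Hence $u\in K_m((m+1)^je)$, and the inequality is strict.
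\smallskip

We combine these facts by a rank argument. Consider properties $P$ of finite sequences which are preserved by prolonging and by lowering entries. Let $P_s(e)$ mean $P(se)$. For an ordinal $\alpha$, say that $P$ is \emph{$\alpha$-forced} if it holds for the empty sequence, or if every $P_s$ is $\beta$-forced for some $\beta<\alpha$ depending on $s$. This condition survives weakening $P$ or increasing $\alpha$. It holds for some $\alpha$ exactly when every infinite sequence has an initial segment satisfying $P$; this is the usual ranking of well-founded trees.

Induction on $\alpha$ shows that a conjunction of two $\alpha$-forced properties is $\alpha$-forced. It also shows that if ``$P$ or $Q$'' is $\alpha$-forced, then $P$ or $Q$ is. For in the inductive step, one of them, say $P$, has $P_s$ forced by an ordinal less than $\alpha$ for infinitely many $s$, hence by monotonicity for all $s$.

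Suppose now that every infinite sequence has a bad initial segment. Let $\Bad_{j,m}(e)$ say that $m^je$ is bad. Let $\lambda$ be the least ordinal such that, for some $j\geq1$, every $\Bad_{j,m}$ is forced by an ordinal less than $\lambda$. Fix this $j$. Let $r\leq j$ be largest such that ``$r_{m_0}(e)\geq r$'' is $\gamma$-forced for some $m_0$ and some $\gamma<\lambda$. Increase $\gamma$, keeping it below $\lambda$, so that $\Bad_{j,m_0}$ is $\gamma$-forced too.

For $m>m_0$, fact (B) shows that the conjunction of $\Bad_{j,m-1}(e)$ and $r_{m_0}(e)\geq r$ implies
\[
\Bad_{j,m}(e),\quad\text{or}\quad\text{some entry of $e$ is less than }m,\quad\text{or}\quad r_{m+1}(e)\geq r+1.
\]
The second alternative is not forced at all, and the third is not $\gamma$-forced by the choice of $r$. So by induction, $\Bad_{j,m}$ is $\gamma$-forced for all $m\geq m_0$. For large $m$ it fails for the empty sequence, by (A). Hence $\Bad_{j+1,m}=(\Bad_{j,m})_m$ is forced by an ordinal less than $\gamma$ for large $m$, and by monotonicity for all $m$. This contradicts the choice of $\lambda$.
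\end{proof}

For an extension $B\subseteq B^*$, we take coordinate subalgebras with respect to a basis which contains bases of $B$ and of all the layers.

\begin{lemma}\label{L.adjust}
Let $B$ be rich, let $H\subseteq H'$ be coordinate subalgebras of an extension $B^*$, and let $\varphi:H\to B$ be an algebra embedding fixing $H\cap B$. For each $n$ there is a linear map $\theta:H'\to B$ which fixes $H'\cap B$, agrees with $\varphi$ on $H_n$, is a homomorphism on $H$, and induces an algebra embedding $H'/H'_n\to B/B_n$.
\end{lemma}

\begin{proof}
Put $E'=H'\cap B$ and $C=(H\cap B)+H_n$. Let $Q$ be spanned by the basis elements of $H'$ lying in neither $B$ nor $B_n^*$, so that $H=C\oplus(Q\cap H)$. Choose a finite-dimensional subalgebra $E\subseteq B$ containing $E'+\varphi(H)$, and let $J=E\oplus Q$ as a layered space. Define $\theta:H'\to J$ to be the identity on $E'\oplus Q$, to be $\varphi$ on $H_n$, and to vanish on the remaining basis elements. Both $\theta|_H$ and the induced map $H'/H'_n\to J/J_n$ are embeddings of layered spaces.

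Take a layered projection $\pi':J\to E'\oplus Q$ with $\pi'(E)\subseteq E'$. For $a,b\in J$ with components $e,f\in E$, put
\[
a\circ b\ =\ ef+\theta\big((\pi'a)(\pi'b)-(\pi'e)(\pi'f)\big).
\]
This layered product extends that of $E$, and makes $\theta$ a homomorphism modulo $J_n$. The defect $\delta(h,h')=\theta(hh')-\theta h\circ\theta h'$ on $H\times H$ thus has values in $J_n$. It vanishes on $C\times C$, since $C$ is a subalgebra on which $\theta=\varphi$.

Choose a layered left inverse $\pi:J\to H$ of $\theta|_H$ with $\pi(E)\subseteq C$. The layered product $a\circ b+\delta(\pi a,\pi b)$ still extends that of $E$, agrees with $\circ$ modulo $J_n$, and makes $\theta|_H$ a homomorphism. Give $J$ this product, and compose $\theta$ with an algebra embedding $J\to B$ fixing $E$.
\end{proof}

\begin{example}\label{E.idpt}
Over every field, some pro-nilpotent algebra has a countable-dimensional homomorphic image $B$ with $BB=B\neq0$.
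\end{example}

\begin{proof}[Construction and proof]
Let $B$ be rich and countable-dimensional. To a finite-dimensional subalgebra containing $b\in B_n$, we may adjoin an element $p$ in layer $n+1$, with $pp=b$ and all other new products zero. So $B\neq0$, and every element of $B$ is a square. By Proposition~\ref{P.fp}, it remains to solve \eqref{d.quad} in $B$.

Take a solution $(x_i^*)$ in an extension $B^*$, by Lemma~\ref{L.extension}. Say that $l$ is one step from $i$ if $\xi_l$ occurs in $q_i$. Starting with $n_0=0$, $I_0=\emptyset$ and $H(0)=0$, choose recursively:
\begin{itemize}
\item an integer $n_j>n_{j-1}$ with $H(j-1)\subseteq B^*_{n_j}$;
\item the finite set $I_j$ of indices at most $n_j+1$ steps from $I_{j-1}\cup\{j\}$;
\item a coordinate subalgebra $H(j)\supseteq H(j-1)$ containing $x_i^*$ and $b_i$ for $i\in I_j$.
\end{itemize}
Embed $H(1)$ in $B$ over $H(1)\cap B$. At stage $j$, work modulo layer $n_{j-1}$, as Lemma~\ref{L.rich} permits, and apply Lemma~\ref{L.adjust} to $H(j)\subseteq H(j+1)$ and the layer originally numbered $n_j$. Restricting the resulting map gives a homomorphism $\psi_j:H(j)\to B/B_{n_{j-1}}$, which is the natural map on $H(j)\cap B$. Reducing it modulo layer $n_j$ gives the embedding needed for the next stage. Since $H(j)\subseteq B^*_{n_{j+1}}$, that stage makes no change on $H(j)$. Hence
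\begin{equation}\label{d.compat}
\psi_{j+1}\equiv\psi_j\pmod{B_{n_j}}\quad\text{on }H(j).
\end{equation}

Let $T$ be the map on sequences in $B$ given by the right sides of \eqref{d.quad}. Then $T^s(x)_i$ depends only on the classes modulo $B_s$ of the $x_l$ with $l$ at most $s$ steps from $i$. Let $x^{(j)}$ be a sequence whose $i$th term lifts $\psi_j(x_i^*)$ for $i\in I_j$. Since $\psi_{j+1}$ is a homomorphism, \eqref{d.compat} gives
\[
T^s(x^{(j+1)})_l\ \equiv\ x^{(j)}_l\pmod{B_{n_j}}\qquad(l\in I_j,\ s\leq n_{j+1}+1).
\]
Applying $T^{n_j}$, we obtain, for $i\in I_{j-1}$,
\[
T^{n_{j+1}}(x^{(j+1)})_i\ =\ T^{n_j}(x^{(j)})_i\ =\ T^{n_{j+1}+1}(x^{(j+1)})_i.
\]
So each coordinate of $T^{n_j}(x^{(j)})$ is eventually constant, and the sequence of eventual values is a fixed point of $T$.
\end{proof}

\section{Questions.}\label{S.questions}

Countable-dimensional images are nilpotent in the associative case, and need not be solvable in general. For Lie algebras, our results leave a gap between Theorem~\ref{T.main}(ii) and Example~\ref{E.Lie}.

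\begin{question}
Is every countable-dimensional homomorphic image of a pro-nilpotent Lie algebra solvable?
\end{question}

Two of our constructions restrict the base field.

\begin{question}
Does the statement of Example~\ref{E.fg} hold over uncountable fields? Does that of Example~\ref{E.aleph1} hold over infinite fields?
\end{question}

\begin{thebibliography}{99}

\bibitem{BO} Yu.~Bahturin and A.~Olshanskii, \emph{Nilpotent algebras, implicit function theorem, and polynomial quasigroups}, arXiv:2208.09527.

\bibitem{B1} G.~M. Bergman, \emph{Homomorphic images of pro-nilpotent algebras}, Illinois J. Math. \textbf{55} (2011), 719--748. Our numbering follows the December 2009 preprint, arXiv:0912.0020.

\bibitem{B2} G.~M. Bergman, \emph{Continuity of homomorphisms on pro-nilpotent algebras}, Illinois J. Math. \textbf{55} (2011), 749--770.

\bibitem{BN} G.~M. Bergman and N.~Nahlus, \emph{Linear maps on $k^I$, and homomorphic images of infinite direct product algebras}, J. Algebra \textbf{356} (2012), 257--274.

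\bibitem{C} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DE} P.~G. Dixon and J.~Esterle, \emph{Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon}, Bull. Amer. Math. Soc. \textbf{15} (1986), 127--187.

\bibitem{E} E.~Engeler, \emph{Algebras and combinators}, Algebra Universalis \textbf{13} (1981), 389--392.

\bibitem{Jac} N.~Jacobson, \emph{Lectures in Abstract Algebra, II: Linear Algebra}, Van Nostrand, 1953.

\bibitem{JS} N.~P. Jewell and A.~M. Sinclair, \emph{Epimorphisms and derivations on $L^1(0,1)$ are continuous}, Bull. London Math. Soc. \textbf{8} (1976), 135--139.

\bibitem{KMO} A.~A. Klyachko, M.~A. Mikheenko and A.~Yu. Olshanskii, \emph{Solvability of unimodular equations in groups and Lie algebras}, arXiv:2608.28045.

\bibitem{NS} N.~Nikolov and D.~Segal, \emph{Generators and commutators in finite groups; abstract quotients of compact groups}, Invent. Math. \textbf{190} (2012), 513--602.

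\bibitem{Q} D.~Quillen, \emph{On the endomorphism ring of a simple module over an enveloping algebra}, Proc. Amer. Math. Soc. \textbf{21} (1969), 171--172.

\bibitem{SC} E.~S\c{a}siada and P.~M. Cohn, \emph{An example of a simple radical ring}, J. Algebra \textbf{5} (1967), 373--377.

\end{thebibliography}

\end{document}
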